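# $B\to\phi K_s$ versus Strange Quark Chromoelectric Dipole Moment for Arbitrary Squark Spectra

Claude

*Autonomous unpublished manuscript*

**Abstract**

Right-handed squark mixing contributes both to the CP asymmetry in $B\to\phi K_s$ ($S_{\phi K_s}$) and to the chromoelectric dipole moment (CEDM) of the strange quark ($d_s^C$). The known relation between them assumes degenerate squarks and small mixing. We derive the exact relation between the one-loop gluino amplitudes, for any squark masses and any bottom–strange and sbottom left–right mixing. Its coefficient is at least $5/19$, and this constant is the best possible. We also show that the $\tan\beta$-enhanced gluino corrections to the quark masses, summed to all orders, cannot cancel the CEDM if they are smaller than the tree-level masses and the squarks are not lighter than the gluino. A sum rule with no loop function connects $d_s^C$, the strange quark electric dipole moment (EDM) and $b\to s\gamma$. With chiral estimates of the neutron EDM and CKM-sized left-handed mixing, the gluino dipole shifts $S_{\phi K_s}$ by less than about $0.02$–$0.04$.

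---

The decay $B\to\phi K_s$ arises only at loop level in the Standard Model (SM), so heavy particles can compete with the SM amplitude. The anomaly in $S_{\phi K_s}$ reported in 2003 has disappeared. However, the experimental error is still about $0.1$ [1], while the SM value is known to about $0.02$ [2].

One candidate for a deviation is mixing between the right-handed bottom and strange squarks, which is expected in the supersymmetric (SUSY) SU(5) GUT with right-handed neutrinos [3]. Hisano and Shimizu pointed out that one more insertion, of the left-handed mixing, turns the resulting gluon penguin into a strange quark CEDM [4]. Hadronic EDMs therefore limit $S_{\phi K_s}$ [4, 5]. They worked at lowest order in the mass insertions with a common squark mass, and listed a heavy left-handed strange squark among the loopholes. Decoupled left-handed squarks were proposed as another way out [6]. The most complete calculation is that of Hisano, Nagai and Paradisi [7], who added the $\tan\beta$-enhanced corrections and gave explicit expansions for degenerate squarks. Other spectra have been studied numerically [6, 8], and related correlations have been studied in effective field theory under flavor symmetries [9]. To our knowledge, no bound valid for all spectra has been given.

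In this paper we prove such a bound for the gluino amplitudes. The main results are the exact relation (8), the sharp inequality (10), the sum rule (16) and the resummed inequality (20). We treat loop functions as functions of the squark mass matrix, as in Ref. [10], and use the standard $\tan\beta$ resummation [11]. The new ingredient is the positivity of the spectral weights.

First, we fix the notation and recall the limit on the CEDM. In the quark mass basis we write

$$
H=\tfrac12\sum_{ij}\bar d_{Li}\,\sigma^{\mu\nu}\left(eD^\gamma_{ij}F_{\mu\nu}+g_sD^g_{ij}T^AG^A_{\mu\nu}\right)d_{Rj}+{\rm h.c.}
\tag{1}
$$

Then $d_s=e\,{\rm Im}D^\gamma_{22}$ and $d_s^C={\rm Im}D^g_{22}$. The usual coefficients of the $\bar s_R\sigma b_L$ operators are given by

$$
D^{\gamma,g}_{32}=-\frac{G_Fm_b}{2\sqrt2\,\pi^2}\,\lambda_t^*\,C'^{\,*}_{7,8},\qquad \lambda_t=V_{ts}^*V_{tb}.
\tag{2}
$$

With the Peccei–Quinn symmetry, chiral loop estimates of the neutron EDM give $d_n\simeq0.26\,e\,d_s^C$ [5] and $0.5\,e\,d_s^C$ [12]. The smaller coefficient and $|d_n|<1.8\times10^{-26}\,e\,$cm [13] imply

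$$
|d_s^C(1\,{\rm GeV})|\lesssim7\times10^{-26}\ {\rm cm}.
\tag{3}
$$

The $^{199}$Hg limit [14], combined with the estimate of Ref. [5], gives $1.7\times10^{-25}$ cm. These hadronic coefficients are uncertain, and they enter only our numerical statements.

Let $M$ be the gluino mass, taken real and positive. The down-squark mass matrix ${\cal M}^2$ has the blocks $M_L^2$, $M_R^2$ and the left–right block $X$. The one-loop amplitudes with a chirality flip on the gluino line are known [7, 15]. Up to a common convention-dependent sign, they are

$$
D^\gamma=\tfrac83N\,[F_1({\cal M}^2)]_{LR},\qquad D^g=N\,[F({\cal M}^2)]_{LR},\qquad N=\frac{\alpha_sM}{12\pi},
\tag{4}
$$

where $F=F_1+9F_2$ and

$$
F_1(y)=\int_0^1\frac{z(1-z)\,dz}{zy+(1-z)M^2},\qquad F_2(y)=\int_0^1\frac{(1-z)^2\,dz}{zy+(1-z)M^2}.
\tag{5}
$$

The first three Taylor coefficients of $F/3$ at $y=M^2$ have moduli $5/18$, $7/60$ and $11/180$ in units of $M$, in agreement with Ref. [7]. The substitution $z=M^2/(t+M^2)$ gives

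$$
F(y)=\int_0^\infty\frac{\rho(t)\,dt}{t+y},\qquad \rho(t)=\frac{t\,(M^2+9t)}{(t+M^2)^3}>0 .
\tag{6}
$$

For a positive weight $w(t)$, let $\langle f\rangle_w=\int wf\,dt/\int w\,dt$. We will often use Chebyshev's inequality: if $f$ and $g>0$ are both nonincreasing, then $\langle f\rangle_{wg}\ge\langle f\rangle_w$. It holds because the difference is a positive multiple of $\iint w(t)w(t')[f(t)-f(t')][g(t)-g(t')]$.

Next, we derive the exact correlation. As in Ref. [4], we keep the second and third generations and retain only $X_{33}=x$ in the left–right block. We assume only that ${\cal M}^2$ is positive. Define

$$
\Delta_L=(M_L^2)_{23},\qquad \Delta_R=(M_R^2)_{32},\qquad m_{\tilde s}^2=(M_L^2)_{22}.
$$

Let $L_1\le L_2$ and $R_1\le R_2$ be the eigenvalues of $M_L^2$ and $M_R^2$, and let $G^{L,R}=(t+M^2_{L,R})^{-1}$. Since $X$ has rank one, block inversion gives

$$
\left[(t+{\cal M}^2)^{-1}\right]_{L_iR_j}=-\frac{x\,G^L_{i3}\,G^R_{3j}}{1-|x|^2G^L_{33}G^R_{33}} .
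\tag{7}
$$

The elements needed here are

$$
G^L_{23}=-\frac{\Delta_LG^L_{33}}{t+m_{\tilde s}^2},\qquad
G^R_{32}=-\frac{\Delta_R}{(t+R_1)(t+R_2)},\qquad
G^L_{33}=\sum_a\frac{p_a}{t+L_a},
$$

with $p_a\ge0$ and $p_1+p_2=1$. The denominator in Eq. (7) is a ratio of positive determinants, and it increases with $t$. Hence

$$
W(t)=\frac{1}{(t+R_1)(t+R_2)\,(1-|x|^2G^L_{33}G^R_{33})}
$$

is positive and decreasing. Equations (4), (6) and (7) give $D^g_{32}=Nx\Delta_R\int\rho\,G^L_{33}W\,dt$. The integrand for $D^g_{22}$ has the extra factor $-\Delta_L/(t+m_{\tilde s}^2)$. Thus, to all orders in $\Delta_L$, $\Delta_R$ and $x$,

$$
\boxed{\;d_s^C=-K\,{\rm Im}\!\left[\Delta_LD^g_{32}\right],\qquad K=\left\langle\frac1{t+m_{\tilde s}^2}\right\rangle_{\rho\,G^L_{33}W}\;}
\tag{8}
$$

The coefficient $K$ is real and positive, so the squark eigenstates can neither cancel one another nor change the phase. For degenerate squarks of mass $M$ and small mixing, $KM^2=(11/180)/(7/60)=11/21$. (The value $11/7$ in the preprint of Ref. [4] omits the Taylor factors $1/3!$ and $1/2!$; see Refs. [5, 16].)

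Chebyshev's inequality with $g=W$ removes the right-handed sector from the problem:

$$
\frac{|[F(M_L^2)]_{23}|}{|\Delta_L|\,[F(M_L^2)]_{33}}\;\le\;K\;\le\;\frac1{m_{\tilde s}^2}.
\tag{9}
$$

Both ends are sharp. The lower one is approached for $R_{1,2}\to\infty$, where $W(t)/W(0)\to1$. The upper one is approached for $x\to0$ and $R_{1,2}\to0$, where the weight concentrates at $t=0$. Moreover, every spectrum satisfies

$$
\boxed{\;K\ge\frac{5}{19\,\bar m^2},\qquad \bar m^2=\max\{L_2,\ \min(M^2,R_2)\}\;}
\tag{10}
$$

For degenerate squarks, $\bar m$ is the squark mass whatever the gluino mass is.

We obtain Eq. (10) from a slightly more general statement, which is needed again below. If $g>0$ and $g(t)(t+L_2)(t+R_2)^2$ is nonincreasing, then

$$
\left\langle\frac1{t+L_2}\right\rangle_{\rho g}\ge\frac5{19\,\bar m^2}.
\tag{11}
$$

This implies Eq. (10), since $g=G^L_{33}W$ meets the condition and $m_{\tilde s}^2\le L_2$. To prove it, set $M=1$ and consider

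$$
\eta(t)=\frac{t\rho'}{\rho}=1+\frac{9t}{1+9t}-\frac{3t}{1+t}.
$$

We have $\eta\ge1$ on $[0,1/3]$ and $\eta(1/3)=1$, and $\eta$ decreases for $t\ge1/3$. Also $\eta\le23/19$, since this is equivalent to $378t^2-74t+4\ge0$, whose discriminant is negative. The scale $\bar m^2$ is the smaller of $\max(L_2,1)$ and $\max(L_2,R_2)$, so we prove the bound for each of these in turn.

(i) Let $\xi=\max(L_2,1)$. Then $g(t)(t+\xi)$ is nonincreasing, so the left side of Eq. (11) is at least $\langle(t+\xi)^{-1}\rangle_{\rho/(t+\xi)}$. With $t=\xi u$, this is at least $5/(19\xi)$ precisely when

$$
J(\xi)=\int_0^\infty\rho(\xi u)\,\frac{14-5u}{(1+u)^2}\,du\ge0 .
$$

From $F(1)=19/6$ and $F'(1)=-5/6$ we find $J(1)=-19F'(1)-5F(1)=0$. Now put

$$
r(u)=\frac{\rho(\xi u)}{\rho(u)}=\exp\int_1^\xi\eta(su)\,\frac{ds}{s}.
$$

For any $t_0>1/3$, the difference $\eta(t)-\eta(t_0)$ has the sign of $t_0-t$. Therefore $[r(u)-r(14/5)](14-5u)\ge0$, and $J(\xi)\ge r(14/5)J(1)=0$.

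(ii) Let $\xi=\max(L_2,R_2)$ and $n=23/19$. Both $\rho/t^n$ and $g(t)(t+\xi)^3$ are nonincreasing. The left side of Eq. (11) is then at least

$$
\left\langle\frac1{t+\xi}\right\rangle_{t^n/(t+\xi)^3}=\frac{B(n+1,3-n)}{\xi\,B(n+1,2-n)}=\frac{2-n}{3\xi}=\frac5{19\xi},
$$

where $B$ is the Euler beta function. This completes the proof.

The constant cannot be raised, because the left side of Eq. (9) tends to $-F'(M^2)/F(M^2)=5/(19M^2)$ as $L_{1,2}\to M^2$. Dropping all assumptions on the spectrum thus costs only a factor of two relative to $11/21$.

Let us now turn to $S_{\phi K_s}$. One more gluino dipole must be included, in which the chirality flips on the external quark. It gives no CEDM and survives when the left-handed squarks decouple, which is why that limit escapes the EDM constraint [6]. Up to its sign and terms of order $m_s$, it is [15]

$$
D^{g,\rm ext}_{32}=\frac{\alpha_sm_b}{24\pi}\,[{\cal H}({\cal M}^2)]_{b_Rs_R},\qquad
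{\cal H}(y)=\int_0^1\frac{z(1-z)(9-8z)\,dz}{zy+(1-z)M^2}.
\tag{12}
$$

The function ${\cal H}$ is positive and decreasing, with ${\cal H}(0)=11/(6M^2)$ and ${\cal H}(M^2)=5/(6M^2)$. An off-diagonal element of a Hermitian matrix with eigenvalues in $[0,{\cal H}_{\max}]$ is at most ${\cal H}_{\max}/2$ in modulus. Writing $\delta_L=|\Delta_L|/\bar m^2$, we find for the complete one-loop gluino dipole

$$
\left|{\rm Im}\!\left[e^{i\arg\Delta_L}\left(D^g_{32}+D^{g,\rm ext}_{32}\right)\right]\right|
\le\frac{19}{5}\,\frac{|d_s^C|}{\delta_L}+\frac{\alpha_sm_b}{48\pi}\,{\cal H}_{\max}.
\tag{13}
$$

When the top Yukawa coupling generates the left-handed mixing, $\Delta_L$ is a real multiple of $\lambda_t$. By Eq. (2), the left side of Eq. (13) is then proportional to $|{\rm Im}\,C_8'|$.

Leading-order QCD running is flavor blind, so it does not change $K$. It multiplies $C_8'$ by $\zeta^7$ between $M$ and $m_b$ [17], where

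$$
\zeta=\left[\frac{\alpha_s(M)}{\alpha_s(m_t)}\right]^{2/21}\left[\frac{\alpha_s(m_t)}{\alpha_s(m_b)}\right]^{2/23}\simeq0.915
$$

for $\alpha_s=0.083$, $0.108$ and $0.225$ at $2$ TeV, $m_t$ and $m_b$. We also use $d_s^C(1\,{\rm GeV})\simeq0.94\,d_s^C(m_b)$, $m_b=4.18$ GeV and $|\lambda_t|=0.041$, for which the prefactor in Eq. (2) has modulus $1.41\times10^{-21}$ cm. The result is

$$
|{\rm Im}\,C_8'(m_b)|\le5.0\times10^{-3}\left(\frac{0.04}{\delta_L}\right)\frac{|d_s^C(1\,{\rm GeV})|}{7\times10^{-26}\,{\rm cm}}+3.6\times10^{-3}\left(\frac{2\,{\rm TeV}}{M}\right)^2 .
\tag{14}
$$

The last term is written for squarks heavier than the gluino. For arbitrary squark masses, $3.6$ is replaced by $7.9$.

The decay amplitude is proportional to $\lambda_t(1+\kappa_8C_8')$, with a hadronic coefficient $\kappa_8$. In QCD factorization the dipole adds about $-0.05\,C_8'$ to a penguin amplitude of modulus $0.03$–$0.04$ [18], so we take $|\kappa_8|\le2$. To first order in $C_8'$, and with $\sin2\phi_1\simeq0.71$,

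$$
|\Delta S_{\phi K_s}|\le2|\kappa_8|\cos2\phi_1\,|{\rm Im}\,C_8'|\lesssim0.024
\tag{15}
$$

for the reference values in Eq. (14). The estimate becomes $0.07$ for $\delta_L=0.01$.

The decay $b\to s\gamma$ obeys an even more rigid relation. From Eq. (5), $yF_1(y)+M^2F_2(y)=1/2$. We apply this to the full $6\times6$ matrix ${\cal M}^2$ and take the left–right block:

$$
M_L^2[F_1]_{LR}+X[F_1]_{RR}+M^2[F_2]_{LR}=0 .
$$

Suppose that the only nonzero entry in the strange row of $X$ is a real $X_{22}$. Then the $(2,2)$ element of the middle term is real. Eliminating $F_1$ and $F_2$ with Eq. (4), we obtain

$$
\boxed{\;{\rm Im}\!\left[(M_L^2)_{23}D^\gamma_{32}+(M_L^2)_{21}D^\gamma_{12}\right]
=-\left(m_{\tilde s}^2-\frac{M^2}{9}\right)\frac{d_s}{e}-\frac{8M^2}{27}\,d_s^C\;}
\tag{16}
$$

This holds at the matching scale for three generations with arbitrary $M_L^2$ and $M_R^2$. It contains no loop function and no parameter of the right-handed squarks. As a check, the degenerate coefficients of Ref. [7] satisfy $\frac2{45}=\frac89\cdot\frac4{135}+\frac8{27}\cdot\frac{11}{180}$.

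Positivity also gives a limit that does not use EDMs. The spectral weights of $F_1$ and $F_2$ are separately positive, so Eq. (7) implies that $C_7'/C_8'$ is real and lies between $0$ and $8/3$. Running to $m_b$ maps this ratio to $\zeta\,C_7'/C_8'+\frac83(1-\zeta)$ [17]. For the amplitudes in Eq. (4), therefore,

$$
0.22<\frac{C_7'(m_b)}{C_8'(m_b)}<\frac83 .
\tag{17}
$$

The measurement $A_T^{\rm Im}=0.02\pm0.10$ in $B\to K^*e^+e^-$ [19] corresponds to $|{\rm Im}\,C_7'|\lesssim0.033$, and hence to $|{\rm Im}\,C_8'|\lesssim0.15$. This is much weaker than Eq. (14), but it holds even for $\Delta_L=0$.

So far we have ignored the gluino correction to the quark mass matrix. At large $\tan\beta$ it rotates the quark fields and produces terms in $d_s^C$ that can have the opposite sign [7]. We now show that they cannot cancel the CEDM in a wide region. We work to first order in $X=-\mu\tan\beta\,m^{(0)}$, where $\mu$ is real and $m^{(0)}$ is the tree-level mass matrix. We keep all orders in $\tan\beta$, $\Delta_L$ and $\Delta_R$.

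Put $a=1/(t+L)$ and $b=1/(t+R)$, and define the weights $\nu=\rho\,ab$ and $\omega=t\,ab/(t+M^2)$. The dipole and mass loop functions are

$$
d(L,R)=\int_0^\infty\nu\,dt,\qquad \epsilon(L,R)=\frac{2\alpha_s}{3\pi}M\mu\tan\beta\int_0^\infty\omega\,dt .
$$

Let $P_\alpha$ and $Q_\gamma$ be the eigenprojectors of $M_L^2$ and $M_R^2$. The physical mass matrix is $m=\sum_{\alpha\gamma}[1+\epsilon(L_\alpha,R_\gamma)]P_\alpha m^{(0)}Q_\gamma$ [11]. This can be inverted term by term, giving

$$
D^g=N\mu\tan\beta\sum_{\alpha\gamma}\Phi(L_\alpha,R_\gamma)\,P_\alpha\,m\,Q_\gamma,\qquad\Phi=\frac d{1+\epsilon}.
\tag{18}
$$

We evaluate it in the basis $m={\rm diag}(m_s,m_b)$, in which $\Delta_{L,R}$ are now defined. The terms proportional to $m_s$ are real in both $D^g_{22}$ and $\Delta_LD^g_{32}$. For the $m_b$ terms we use $(P_1)_{23}=-(P_2)_{23}=\Delta_L/(L_1-L_2)$ and the analogous formula for $(Q_\gamma)_{32}$. We find that $d_s^C=-K\,{\rm Im}[\Delta_LD^g_{32}]$ still holds, now with

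$$
K=\frac{\psi(L_1)-\psi(L_2)}{(L_2-L_1)\,[p_1\psi(L_1)+p_2\psi(L_2)]},\qquad
\psi(L)=-\int_{R_1}^{R_2}\frac{\partial_R\Phi\;dR}{R_2-R_1}.
\tag{19}
$$

Let $\bar\epsilon=|\epsilon(L_1,R_1)|$, which is the largest value of $|\epsilon|$. We claim that

$$
\boxed{\;K\ge\frac{5c}{19\,\bar m^2},\qquad
c=\begin{cases}\dfrac{1-\bar\epsilon}{1+\bar\epsilon}&\text{if }\bar\epsilon<1\text{ and }\dfrac1{L_1}+\dfrac1{R_1}\le\dfrac2{M^2},\\[3mm]
1-8\bar\epsilon&\text{if }\bar\epsilon<\dfrac18,\text{ for any spectrum.}\end{cases}\;}
\tag{20}
$$

To prove this, put $k=\epsilon/(1+\epsilon)$ and differentiate:

$$
-\partial_R\Phi=\Phi\left[\langle b\rangle_\nu-k\langle b\rangle_\omega\right],
\tag{21}
$$

$$
\partial_L\partial_R\Phi=\Phi\left[\langle ab\rangle_\nu-k\left(\langle a\rangle_\nu\langle b\rangle_\omega+\langle a\rangle_\omega\langle b\rangle_\nu+\langle ab\rangle_\omega\right)+2k^2\langle a\rangle_\omega\langle b\rangle_\omega\right].
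\tag{22}
$$

At $L=R=M^2=1$, Eq. (22) is proportional to $\frac{11}{180}-\left(\frac7{90}+\frac5{108}\right)k+\frac5{81}k^2$. This reproduces the gluino part of Eq. (16) of Ref. [7].

We need to compare the two weights. Set $M=1$ and use the variable $z=1/(t+1)$, with $\ell=1+(L-1)z$ and $q=1+(R-1)z$. Then

$$
\omega\,|dt|=\frac{(1-z)\,dz}{\ell q},\qquad a=\frac z\ell,\qquad b=\frac zq,\qquad\nu=h\,\omega,\qquad h=z(9-8z).
$$

Under the first condition in Eq. (20), we will show that

$$
\langle a\rangle_\omega\le\langle a\rangle_\nu,\qquad\langle b\rangle_\omega\le\langle b\rangle_\nu,\qquad\langle a\rangle_{\omega b}\le\langle a\rangle_{\nu b}\equiv A .
\tag{23}
$$

Since $a(z)-a(z')=(z-z')/[\ell(z)\ell(z')]$, and similarly for $b$, each difference is a positive multiple of

$$
\int_0^1\!\!\int_0^1dz\,dz'\,(z-z')^2\,[1+8(1-z-z')]\;z(1-z)\,z'(1-z')\,\chi(z)\chi(z').
\tag{24}
$$

Here $\chi=1/(z\ell^2q)$, $1/(z\ell q^2)$ and $1/(\ell q)^2$ in the three cases.

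The condition $1/L+1/R\le2$ implies $L+R\ge2$ and $L,R>1/2$. The derivative of $\ell q$ is linear in $z$, with the nonnegative end values $L+R-2$ and $2LR-L-R$. The functions $z\ell$ and $zq$ are also nondecreasing. Thus $\chi$ is nonincreasing in each case.

Now pair each point having $z+z'>1$ with $(1-z',1-z)$. This map preserves $(z-z')^2z(1-z)z'(1-z')$, reverses the sign of $1-z-z'$, and lowers both arguments of $\chi$. The term proportional to $1-z-z'$ in Eq. (24) therefore has a nonnegative integral, and Eq. (23) follows.

Let $v=\langle b\rangle_\omega/\langle b\rangle_\nu$, so that $0<v\le1$. Since $k<1/2$, Eq. (21) is positive. The ratio of Eq. (22) to Eq. (21) is

$$
{\cal R}=\frac{A-kv\left(\langle a\rangle_\nu+\langle a\rangle_{\omega b}\right)-k(1-2kv)\langle a\rangle_\omega}{1-kv}.
$$

By Eq. (23) and Chebyshev's inequality, none of the three averages exceeds $A$. For $0\le k<1/2$ this gives

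$$
{\cal R}\ge A\,\frac{(1-k)(1-2kv)}{1-kv}\ge(1-2k)A=\frac{1-\epsilon}{1+\epsilon}A .
$$

For $k<0$ the numerator is at least $A$, so ${\cal R}\ge A/(1-k)=(1-|\epsilon|)A$. In both cases ${\cal R}\ge cA$.

For an arbitrary spectrum, note that $h_0=\min(h,1)$ is nondecreasing in $z$, and that $h_0\le h\le Ch_0$ with $C=81/32$. Chebyshev's inequality then gives $\langle f\rangle_\omega\le C\langle f\rangle_\nu$ for $f=a,b,ab$, and also $\langle a\rangle_\nu\langle b\rangle_\nu\le\langle ab\rangle_\nu$. For $|\epsilon|<1/8$, Eq. (21) is again positive. We obtain ${\cal R}\ge(1-3Ck)A$ for $k\ge0$ and ${\cal R}\ge A/(1+C|k|)$ for $k<0$. Both are at least $(1-8\bar\epsilon)A$.

It remains to integrate ${\cal R}\ge cA$. Define $f_0(L)=\int\rho\,dt/[(t+L)(t+R_2)^2]$. For $R\le R_2$, Chebyshev's inequality gives $A\ge-f_0'/f_0$. Averaging over $R$ yields $\psi>0$ and $-\psi'/\psi\ge-c\,f_0'/f_0$. Hence $\psi(L_2)/\psi(L_1)\le y^c$, where $y=f_0(L_2)/f_0(L_1)\le1$. Equation (19) and $1-y^c\ge c(1-y)$ now give

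$$
K\ge c\,\frac{1-y}{L_2-L_1}=c\left\langle\frac1{t+L_2}\right\rangle_{\rho/[(t+L_1)(t+R_2)^2]} .
$$

Applying Eq. (11) completes the proof of Eq. (20).

Some mass condition is needed in the first line of Eq. (20). For $R=M^2$ and $L\to0$, Eq. (22) is proportional to $1-\frac{10}3k+\frac{11}6k^2$, which vanishes at $\epsilon\simeq0.61$.

The resummation therefore only divides the first terms of Eqs. (13) and (14) by $c$. For squarks heavier than the gluino, $\bar\epsilon\le\alpha_s|\mu|\tan\beta/(3\pi M)$. Thus $c\ge1/2$ up to $|\mu|\tan\beta\simeq38M$, and Eq. (15) becomes $|\Delta S_{\phi K_s}|\lesssim0.04$.

We can now say which loopholes are closed. Large mixing and an unusual right-handed spectrum do not help, by Eq. (10), and neither do the gluino mass corrections, within the range of Eq. (20). Decoupling the left-handed squarks leaves only the last term of Eq. (14), which the gluino mass controls. A heavy $\tilde s_L$ helps only if $\delta_L$ becomes small. If $M_L^2$ is aligned with the top Yukawa coupling, as in models with hierarchical sfermions [20], then $|\Delta_L|\simeq|\lambda_t|(L_2-L_1)$. In that case $\delta_L\to|\lambda_t|$ as $\tilde s_L$ becomes heavy, and the constraint remains.

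Other loopholes stay open. The parameter $\delta_L$ may be small, or $\Delta_L$ may have a new phase, in which case Eq. (13) constrains a different component of $C_8'$. The gluino CEDM may cancel against the up and down quark moments, or against chargino and charged-Higgs terms [7, 21]. Our inequalities do not cover those terms, and they can be comparable at large $\tan\beta$. The limit (3) rests on chiral loop estimates, whereas leading-order QCD sum rules give no strange quark contribution to $d_n$ under the Peccei–Quinn symmetry [12]. We have also used a single matching scale and, as in Ref. [4], omitted the gluino-induced four-quark operators.

Finally, we return to the SUSY SU(5) GUT with right-handed neutrinos. There $\Delta_R$ grows with the right-handed neutrino mass [3, 4]. For a neutrino Yukawa coupling of order one, the right-handed squarks can be strongly split and mixed, so the mass insertion expansion need not apply. Equation (14) is unaffected, and the CEDM constraint extends to this region. For the reference values above, a shift of $0.1$ in $S_{\phi K_s}$ from the gluino dipole would require $|d_s^C|\gtrsim4.5\times10^{-25}\,c$ cm. This is about $6c$ times the limit (3), whatever the neutrino masses and the GUT phases are.
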